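\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[The growth of the diagonal coinvariant ring]{The order of growth of the diagonal coinvariant ring of $G(\ell,m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $W=G(\ell,m,n)$ with $\ell \geq 2$, put $g=\ell(n-1)+2(\ell/m-1)$. Griffeth proved that the diagonal coinvariant ring of $W$ has dimension at least $(g+1)^n$, and conjectured that this bound is asymptotically exact as $n \to \infty$. We improve the bound by a factor bounded away from $1$, which disproves the conjecture for every $\ell$ and $m$, and we prove an upper bound of the same order of magnitude. The lower and upper limits of the ratio of the dimension to $(g+1)^n$ lie between $\exp(\gamma \ell)$ and $\exp(\ell)$, for an absolute constant $\gamma>0$. For the Weyl groups of type B they lie strictly between $1$ and $1.071$. The proofs rest on explicit straightening relations, whose leading coefficients define complete intersections attached to chordal graphs.
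\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal coinvariant rings} Let $W \subseteq \mathrm{GL}(\hh)$ be an irreducible complex reflection group of rank $n$. Its \emph{diagonal coinvariant ring} is
$$R_W=\CC[\hh^* \oplus \hh]/I_W,$$
where $I_W$ is generated by the $W$-invariants without constant term. For the symmetric group $S_n$, Haiman \cite{Hai2} proved that the dimension is $(n+1)^{n-1}$. For the groups $G(\ell,m,n)$ with $\ell \geq 2$, which include the Weyl groups of types B and D, no formula is known or conjectured; see \cite{BCJLR} for a recent account.

\subsection{Earlier lower bounds} For real $W$ with Coxeter number $h$, Gordon \cite{Gor} constructed a quotient of $R_W$ of dimension $(h+1)^n$, as predicted in \cite{Hai}. This was extended to complex groups in \cite{Val} and \cite{GoGr}. Griffeth \cite{Gri} then proved
\begin{equation} \label{old bound}
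\dim(R_W) \geq (g+1)^n, \qquad g=2N/n,
\end{equation}
where $N$ is the number of reflections in $W$. For $W=G(\ell,m,n)$ we have
$$g+1=\ell(n-1)+2\ell/m-1.$$

The bound is not always attained: Haiman \cite{Hai} found that the dimension in type $B_4$ is $9^4+1$. The best general improvement we know of is due to Ajila and Griffeth \cite{AjGr}, who showed that in type $B_n$ the dimension exceeds $(2n+1)^n$ by at least about $n^2/4$. Since this correction is so small, Griffeth conjectured (\cite{Gri}, Conjecture 1.1 of the arXiv version) that for fixed $\ell \geq 2$ and $m$ dividing $\ell$,
\begin{equation} \label{conjecture}
\lim_{n \to \infty} \frac{\dim(R_{G(\ell,m,n)})}{(g+1)^n}=1.
\end{equation}
In the other direction, we know of nothing in the literature better than the bound $\ell^{2n}(n+1)^{n-1}$, obtained by applying Haiman's theorem to the $\ell$th powers of the variables. This is exponentially larger than $(g+1)^n$.

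\subsection{The order of growth} We show that \eqref{conjecture} is false in every case, but that $(g+1)^n$ is nevertheless the correct order of magnitude.

\begin{theorem} \label{main}
There is an absolute constant $\gamma>0$ such that for all $\ell \geq 2$ and all $m$ dividing $\ell$,
$$\exp(\gamma \ell) \leq \liminf_{n \to \infty} \frac{\dim(R_{G(\ell,m,n)})}{(g+1)^n} \leq \limsup_{n \to \infty} \frac{\dim(R_{G(\ell,m,n)})}{(g+1)^n} \leq \exp(\ell).$$
\end{theorem}

Thus \eqref{old bound} can be improved by a factor exponential in $\ell$, and by no more than that.

\subsection{Explicit bounds} Theorem \ref{main} combines a construction for large $\ell$ with the following two estimates, which hold at finite $n$. We use the convention $0^0=1$.

\begin{theorem} \label{lower}
Let $W=G(\ell,m,n)$ with $\ell \geq 2$. Put $k=4$ if $m=1$ and $k=6$ if $m>1$. For all $n \geq k$,
$$\dim(R_W) \geq (g+1)^n+\frac{1}{2^{11}} \, \frac{n!}{(n-k)!} \, \bigl(\ell(n-k)\bigr)^{n-k}.$$
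\end{theorem}

The second term is asymptotic to a positive constant times $(\ell n)^n$, and so is the first. Theorem \ref{lower} therefore already disproves \eqref{conjecture}.

\begin{theorem} \label{upper}
Let $W=G(\ell,m,n)$ with $\ell \geq 2$. For all $n$,
$$\dim(R_W) \leq \exp(\beta_\ell) \, (\ell n)^n,$$
where $\beta_\ell$ is the constant defined in \eqref{beta}. It satisfies $\beta_\ell<0.42 \, \ell$ and $\beta_2=2(\exp(1/4)-1)$.
\end{theorem}

In type B the two theorems give
$$1< \liminf_{n \to \infty} \frac{\dim(R_{W(B_n)})}{(2n+1)^n} \leq \limsup_{n \to \infty} \frac{\dim(R_{W(B_n)})}{(2n+1)^n} \leq \exp(\beta_2-1/2)<1.071.$$

\subsection{The method and its sources} We regard $\CC[\hh^* \oplus \hh]$ as a free module over the polynomial ring in the products $w_i=x_iy_i$, and filter it using the Euclidean norm of the weights. Averaging over perturbations of the norm turns dimensions into integrals. One identity between symmetric functions then gives the upper bound. For the lower bound we determine the associated graded pieces of a quotient of dimension $(g+1)^n$, and show that the extra dimension present in rank $4$ persists in a positive proportion of them.

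Several ingredients come from earlier work. A filtration of this kind, with pieces related to regular nilpotent Hessenberg varieties, was used for $S_n$ by Carlsson and Oblomkov \cite{CaOb}; Oblomkov \cite{Obl} conjectures a monomial basis of a similar nature in type B. The polynomials in Lemma \ref{CI lemma} are modeled on those of Abe, Harada, Horiguchi and Masuda \cite{AHHM}. The algebras in \ref{graphs} are Solomon--Terao algebras \cite{AMMN}, in the form used in \cite{ACKMR}. Obtaining quotients of $R_W$ from filtered modules is Gordon's idea \cite{Gor}, and generating such a module by a top exterior power follows Feigin and Loktev \cite{FeLo} and Guay, Hernandez and Loktev \cite{GHL}. We use neither Haiman's theorem nor \eqref{old bound}.

\subsection{What remains open} We do not prove that the limit in \eqref{conjecture} exists, and we have not optimized the constants. Our results concern the infinite family only; for the exceptional groups we add nothing to \eqref{old bound}.

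\section{Leading coefficients}

\subsection{Invariants} \label{invariants} Throughout, $\ell \geq 2$, $m$ divides $\ell$, $q=\ell/m$, and $W=G(\ell,m,n)$. We write $P=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$. The \emph{weight} of a monomial is the vector $a \in \ZZ^n$ whose $i$th entry is its degree in $x_i$ minus its degree in $y_i$.

The ring $P^W$ is spanned by the $S_n$-symmetrizations of the monomials whose weight has all entries congruent modulo $\ell$ to one and the same multiple $r$ of $q$. Those with $r \equiv 0$ span the invariant ring of $G(\ell,1,n)$, which is generated by the power sums $\sum_i x_i^\alpha y_i^\beta$ with $\alpha \equiv \beta$ modulo $\ell$. In particular $R_W$ is a quotient of $R_{G(\ell,1,n)}$.

Put $w_i=x_iy_i$, $\CC[w]=\CC[w_1,\dots,w_n]$, and $p_j=\sum_i w_i^j$. If $\mu_a$ is the monomial of least degree with weight $a$, then
$$P=\bigoplus_{a \in \ZZ^n} \CC[w] \mu_a.$$

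\subsection{The ideals $\ida_t$} Given $t \in \RR^n$, we always write $t=a+\delta$ with $a \in \ZZ^n$ and $|\delta_i| \leq 1/2$. Discarding a set of measure zero, we assume that no $t_i$, and no $t_i-t_j$ with $i \neq j$, lies in $\frac14 \ZZ$, and that the Euclidean norms $|a'+\delta|$ for $a' \in \ZZ^n$ are distinct. We call $a'$ \emph{lower} than $a$ if $|a'+\delta|<|t|$. For a homogeneous ideal $\ida \subseteq P$ define
$$\ida_t=\Bigl\{ f \in \CC[w] \ \Big| \ f \mu_a \in \ida+\sum_{a' \text{ lower than } a} \CC[w] \mu_{a'} \Bigr\}.$$
This is a homogeneous ideal of $\CC[w]$, and for each $\delta$,
\begin{equation} \label{sum}
\dim(P/\ida)=\sum_{t \in \delta+\ZZ^n} \dim(\CC[w]/\ida_t).
\end{equation}
We will bound the summands, from above or below, by an explicit function of $t$. Integrating \eqref{sum} over $\delta$ then bounds $\dim(P/\ida)$ by the integral of that function over $\RR^n$. We refer to this as \emph{averaging}.

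For $S \subseteq \{1,\dots,n\}$ we write $t_S$ for the corresponding subvector of $t$, and $P_S$ for the polynomial ring in the $x_i,y_i$ with $i \in S$.

\begin{lemma} \label{product lemma}
Let $S$ and $S'$ be complementary subsets, and let $\ida \subseteq P_S$ and $\idb \subseteq P_{S'}$ be homogeneous ideals. Then $(\ida P+\idb P)_t$ is contained in the ideal generated by $\ida_{t_S}$ and $\idb_{t_{S'}}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a linear functional on $\CC[w_i \mid i \in S]$ vanishing on $\ida_{t_S}$. By the definition of $\ida_{t_S}$, there is a functional $\tilde\lambda$ on $P_S$ that vanishes on $\ida$ and on all monomials of weight lower than $a_S$, and satisfies $\tilde\lambda(f\mu_{a_S})=\lambda(f)$. Choose $\lambda'$ and $\tilde\lambda'$ likewise for $\idb$. A weight lower than $a$ is lower on $S$ or on $S'$. Hence $\tilde\lambda \otimes \tilde\lambda'$ kills $\ida P+\idb P$ and all monomials of weight lower than $a$, so $\lambda \otimes \lambda'$ kills $(\ida P+\idb P)_t$.
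\end{proof}

\subsection{Straightening relations} For $B \subseteq \{1,\dots,n\}$, $k \geq 1$, $1 \leq d \leq \ell$ and $\epsilon \in \{0,1\}$, put
$$\rho(B,k,d,\epsilon)=\sum_{\substack{J \subseteq B \\ |J|=k}} \Bigl( \sum_{i \in J} w_i^\epsilon \prod_{r \notin B} (w_i-w_r) \Bigr) \prod_{i \in J} x_i^d \prod_{j \in B \setminus J} y_j^{\ell-d}.$$

\begin{lemma} \label{cut lemma}
Let $B=E \sqcup F$ with $E \neq \emptyset$ and $t_i-t_j>\ell$ for all $i \in E$, $j \in F$. Suppose that $a_i \geq 0$ for $i \in E$, and that either $d=\ell$ or $a_j \leq d-\ell$ for all $j \in F$. If $\rho(B,|E|,d,\epsilon) \in \ida$, then
$$\prod_{i \in E} w_i^{\max(d-a_i,0)} \cdot \sum_{i \in E} w_i^\epsilon \prod_{r \notin B} (w_i-w_r) \in \ida_t.$$
\end{lemma}
\begin{proof}
Multiply $\rho$ by $\mu_b$, where $b_i=a_i-d$ on $E$, $b_j=a_j+\ell-d$ on $F$, and $b_r=a_r$ elsewhere. The term $J=E$ becomes the displayed polynomial times $\mu_a$. The weight of any other term is obtained from $a$ by subtracting $\ell$ on $E \setminus J$ and adding $\ell$ on $J \cap F$. These two sets have the same size. Match them in pairs $(i,j)$; each pair changes $|t|^2$ by $2\ell(\ell-t_i+t_j)<0$.
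\end{proof}

The lemma has a mirror image, obtained by interchanging $x$ with $y$ and $t$ with $-t$.

\subsection{Complete intersections} We call an index $i$ \emph{inner} if $|t_i|<\ell/2$ and \emph{outer} otherwise, and write $\nu=\nu(t)$ for the number of inner indices. For outer $i$ with $t_i>0$ put
$$E_i=\{k \mid t_k \geq t_i\} \quad \text{and} \quad N_i=\{r \mid t_i-\ell<t_r<t_i\}.$$
For outer $i$ with $t_i<0$ use the same definitions with $-t$ in place of $t$.

\begin{lemma} \label{CI lemma}
For each outer $i$ let $s_i \geq 0$ be an integer, with $s_k \leq s_i$ whenever $k \in E_i$, and put
$$f_i=\sum_{k \in E_i} w_k^{s_i} \prod_{r \in N_i} (w_k-w_r).$$
The ideal of $\CC[w]$ generated by $p_1,\dots,p_\nu$ and the $f_i$ has codimension
$$\nu! \prod_{i \text{ outer}} (|N_i|+s_i).$$
\end{lemma}
\begin{proof}
If some $|N_i|+s_i$ is zero, then $f_i$ is a non-zero constant. Otherwise we have $n$ forms whose degrees multiply to the stated number, and it suffices to show that their only common zero is the origin.

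Evaluate at a common zero and put $\varphi_i(Z)=Z^{s_i}\prod_{r \in N_i}(Z-w_r)$. We claim that $\varphi_i(w_k)=0$ for all $k \in E_i$, and use induction on $|E_i|$. If $|E_i|>1$, let $i'$ be the index with $E_{i'}=E_i \setminus \{i\}$. Since $N_{i'} \subseteq N_i \cup \{i\}$ and $s_{i'} \leq s_i$, each root of $\varphi_{i'}$ is a root of $\varphi_i$ or equals $w_i$. Thus in all cases each $k \in E_i$ satisfies $\varphi_i(w_k)=0$ or $w_k=w_i$. So $f_i$ is a positive integer multiple of $\varphi_i(w_i)$. This forces $\varphi_i(w_i)=0$ and proves the claim.

For the outer index $i$ nearest to the origin on either side, $N_i$ consists of inner indices. Hence every non-zero coordinate of $w$ equals an inner coordinate, and there are at most $\nu$ distinct non-zero values. Each occurs with positive multiplicity, so $p_1=\dots=p_\nu=0$ and the Vandermonde determinant show that there are none.
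\end{proof}

\subsection{An integral}

\begin{lemma} \label{integral lemma}
Let $\psi \geq 0$ be a function on $\{s \in \RR \mid |s|>\ell/2\}$ with finite integral $\omega$. Then
$$\int_{\RR^n} \nu! \prod_{i \text{ outer}} \bigl(|N_i|+\psi(t_i)\bigr) \, dt=(\ell n+\omega)^n.$$
\end{lemma}
\begin{proof}
Fix the set of inner indices and expand the product. Each outer $i$ chooses as its parent either an element of $N_i$ or, with weight $\psi(t_i)$, an extra vertex $*$. Since $|t_r|<|t_i|$ for $r \in N_i$, the result is a forest rooted at $*$ and the inner indices.

Fix such a forest and integrate, starting from the leaves. Whatever the value of $t_r$, the set of $t_i$ for which $i$ is outer and $r \in N_i$ has measure $\ell$. So a child of $*$ contributes $\omega$, and every other index contributes $\ell$. By the weighted form of Cayley's formula, the sum over forests is $\ell^\nu(\ell\nu+\omega)(\ell n+\omega)^{n-\nu-1}$.

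Multiplying by $\nu!\binom{n}{\nu}$ gives $T_\nu-T_{\nu+1}$, where
$$T_\nu=n(n-1)\cdots(n-\nu+1) \, \ell^\nu (\ell n+\omega)^{n-\nu}.$$
The sum over $\nu$ telescopes to $T_0$.
\end{proof}

\section{Proof of Theorem \ref{upper}: the upper bound}

\subsection{Outline} We show that the relations with $d=\ell$ hold in $R_W$. Their leading coefficients carry unwanted powers of the $w_i$, which we remove by a second filtration.

\subsection{The basic identity}

\begin{lemma} \label{identity}
For all $B$ and $k$ we have $\rho(B,k,\ell,0) \in I_W$, and likewise with $x$ and $y$ interchanged.
\end{lemma}
\begin{proof}
Put $u_i=x_i^\ell$ and $\varphi(Z)=\prod_{r \notin B}(Z-w_r)$. Write $e_j(B)$ for the $j$th elementary symmetric function of the $u_i$ with $i \in B$. Then
$$\rho(B,k,\ell,0)=\sum_{i \in B} \varphi(w_i) u_i \, e_{k-1}(B \setminus \{i\})=\sum_{j=1}^k (-1)^{j-1} e_{k-j}(B) \sum_{i \in B} \varphi(w_i) u_i^j.$$
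Since $\varphi(w_r)=0$ for $r \notin B$, the last sum may be extended over all $i$. It is then a $\CC[w]$-linear combination of the invariants $\sum_i w_i^b u_i^j$.
\end{proof}

\subsection{A second filtration} For a real number $s$ with nearest integer $[s]$, put
$$\kappa(s)=\begin{cases} \max(\ell-|[s]|,0) & \text{if $|s|>\ell/2$,} \\ 0 & \text{otherwise.} \end{cases}$$
Fix $t$. List the monomials $w^b$ with $0 \leq b_i \leq \kappa(t_i)$ in order of weakly decreasing degree. The ideals generated by the initial segments of this list form a finite filtration of $\CC[w]$, and induce one on $\CC[w]/(I_W)_t$. Let $M_b$ be the subquotient of the latter generated by $w^b$, and put
$$S=\{j \mid b_j<\kappa(t_j)\}.$$
The set $S$ consists of outer indices, and $w_j$ kills $M_b$ for $j \in S$.

Let $i \notin S$ be outer with $t_i>0$. Apply Lemmas \ref{identity} and \ref{cut lemma} with $E=E_i \setminus S$ and $F=\{j \mid t_j<t_i-\ell\}$. The prefactor in Lemma \ref{cut lemma} is $\prod_{k \in E} w_k^{\kappa(t_k)}$, which divides $w^b$. The complement of $E \sqcup F$ consists of $N_i \setminus S$ together with the $j \in S$ such that $t_j>t_i-\ell$. Therefore $M_b$ is killed by
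$$\sum_{k \in E_i \setminus S} w_k^{\psi(t_i)} \prod_{r \in N_i \setminus S} (w_k-w_r),$$
where, for $|s|>\ell/2$,
$$\psi(s)=\#\{ j \in S \mid t_j \text{ has the sign of $s$ and } |s|<|t_j|+\ell \}.$$
By symmetry the same holds when $t_i<0$. The power sums $p_1,\dots,p_\nu$ also kill $M_b$. Lemma \ref{CI lemma}, applied to the indices outside $S$, now gives
\begin{equation} \label{layer bound}
\dim(M_b) \leq \nu! \prod_{i \text{ outer}, \ i \notin S} \bigl(|N_i \setminus S|+\psi(t_i)\bigr).
\end{equation}

\subsection{Proof of Theorem \ref{upper}} A given set $S$ arises from $\prod_{j \in S} \kappa(t_j)$ vectors $b$, and the integral of $\psi$ is $\sum_{j \in S}(|t_j|+\ell/2)$. We sum \eqref{layer bound} over $b$ and average, using Lemma \ref{integral lemma} for the variables outside $S$. With $k=|S|$ this gives
$$\dim(R_W) \leq \sum_{k=0}^n \binom{n}{k} \int_{\RR^k} \prod_{j=1}^k \kappa(s_j) \cdot \Bigl( \ell n+\sum_{j=1}^k (|s_j|-\ell/2) \Bigr)^{n-k} ds.$$
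For $X \geq 0$ we have
$$\binom{n}{k}(\ell n+X)^{n-k} \leq \frac{(\ell n)^n}{k! \, \ell^k} \exp(X/\ell).$$
Hence $\dim(R_W) \leq (\ell n)^n \sum_k \beta_\ell^k/k! \leq (\ell n)^n \exp(\beta_\ell)$, where
\begin{equation} \label{beta}
\beta_\ell=\frac{1}{\ell} \int_\RR \kappa(s) \exp\Bigl(\frac{|s|}{\ell}-\frac12\Bigr) ds.
\end{equation}
The function $\kappa$ vanishes for $|s|>\ell$ and has integral $\lfloor \ell^2/4 \rfloor$, so $\beta_\ell \leq \ell \exp(1/2)/4<0.42 \, \ell$. For $\ell=2$ it is the indicator function of $1<|s|<3/2$, which gives the stated value of $\beta_2$. This proves Theorem \ref{upper}.

\section{A quotient of dimension $(g+1)^n$ and its leading coefficients}

\subsection{Outline} We construct an ideal $K_W \supseteq I_W$ of codimension $(g+1)^n$ and prove that it contains further straightening relations. For $m=1$ this determines the ideals $(K_W)_t$.

\subsection{Chains and filtered modules} \label{chains} Fix complex numbers $\zeta_r$ for $r \in \ZZ/\ell\ZZ$, and put $c(\pi)=\pi-\zeta_{\pi \bmod \ell}$ for $\pi \in \ZZ$. Let $\pi' \leq \pi''$ be integers with $c(\pi')=c(\pi''+1)=0$. A \emph{chain} on $[\pi',\pi'']$ is a vector space with basis $\ee_\pi$, for $\pi' \leq \pi \leq \pi''$, and operators $X,Y$ such that $X\ee_{\pi''}=Y\ee_{\pi'}=0$ and
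$$X \ee_{\pi-1}=\xi_\pi \ee_\pi, \quad Y \ee_\pi=\xi'_\pi \ee_{\pi-1}, \quad \xi_\pi \xi'_\pi=c(\pi) \qquad \text{for $\pi'<\pi \leq \pi''$.}$$
We call $\pi$ the \emph{position} of $\ee_\pi$. The operators $XY$ and $YX$ act on $\ee_\pi$ by $c(\pi)$ and $c(\pi+1)$, so their difference depends only on $\pi$ modulo $\ell$. Chains are thus modules for a rational Cherednik algebra of rank one.

Consider a finite direct sum of spaces $U^{\otimes n}$, where each $U$ is a direct sum of chains for the same function $c$. Write $X_i,Y_i$ for the operators on the $i$th factor, and $\pi_i$ for multiplication by the position of that factor. Let $v$ be a combination of basis tensors all of whose positions are divisible by $\ell$. Let $L^{\leq d}$ be spanned by the words of length at most $d$ in the $X_i,Y_i$ applied to $v$, and let $L$ be the union of these spaces.

In any one word applied to $v$, the residue of each position is constant. So $[Y_i,X_i]$ and $\pi_i-X_iY_i$ act on such a vector by scalars. It follows that $\mathrm{gr}(L)$ is a cyclic $P$-module, and that $\pi_i$ raises the filtration by at most $2$ and induces multiplication by $w_i$. We write $K(v)$ for the annihilator of $\mathrm{gr}(L)$. It is a homogeneous ideal of codimension $\dim(L)$.

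\subsection{The ideal $K_W$} The residues of $1-q$ and $q$ modulo $\ell$ are distinct, because $q$ divides $\ell$ and $\ell \geq 2$. We may therefore choose $c$ to vanish exactly at $1-q$ and $\ell(n-1)+q$. Let $U$ be a chain on $[1-q,\ell(n-1)+q-1]$, so that $\dim(U)=g+1$. Put
$$v=\sum_\sigma \mathrm{sgn}(\sigma) \, \ee_{\ell\sigma(1)} \otimes \cdots \otimes \ee_{\ell\sigma(n)} \quad \text{and} \quad K_W=K(v),$$
where $\sigma$ runs over the bijections $\{1,\dots,n\} \to \{0,\dots,n-1\}$.

\begin{lemma} \label{K lemma}
The ideal $K_W$ contains $I_W$ and has codimension $(g+1)^n$.
\end{lemma}
\begin{proof}
The operators $\pi_i$ separate the basis tensors, and all $\xi_\pi,\xi'_\pi$ are non-zero. So $L=U^{\otimes n}$.

Let $f$ be a symmetrized monomial of positive degree as in \ref{invariants}, with residue $r$. Lift it to an operator $\hat f$ by writing the $X$'s to the left of the $Y$'s. Then $\hat f v$ is an alternating tensor in the span of the $\ee_\pi$ with $\pi \equiv r$. This span has dimension $n$ if $r \equiv 0$, and dimension $n-1$ if $r$ is any other multiple of $q$. Thus $\hat f v \in \CC v$, and $f \in K_W$.
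\end{proof}

\subsection{More relations}

\begin{lemma} \label{quantum lemma}
Let $1 \leq d \leq \ell$. Put $\epsilon=1$ if $d<q$ and $\epsilon=0$ otherwise. Then $\rho(B,k,d,\epsilon) \in K_W$ for all $B$ and $k$, and likewise with $x$ and $y$ interchanged.
\end{lemma}
\begin{proof}
For $J \subseteq B$ with $|J|=k$, put
\begin{gather*}
v_J=\prod_{i \in J} X_i^d \prod_{j \in B \setminus J} Y_j^{\ell-d} \cdot v, \qquad \Phi(Z)=(Z-\ell(n-1)-d)^\epsilon \prod_{r \notin B} (Z+\ell-d-\pi_r), \\
\Psi_J=\sum_{i \in J} \Phi(\pi_i) \prod_{j \in J \setminus \{i\}} \frac{\pi_i-\pi_j+\ell}{\pi_i-\pi_j}.
\end{gather*}
Then $\ell\Psi_J$ is the coefficient of $Z^{-1}$ in the expansion at infinity of
$$\Phi(Z)\prod_{j \in J} \frac{Z-\pi_j+\ell}{Z-\pi_j}.$$
So $\Psi_J$ is a polynomial, symmetric in the $\pi_i$ with $i \in J$. Its top-degree part is $\sum_{i \in J} \pi_i^\epsilon \prod_{r \notin B}(\pi_i-\pi_r)$. It therefore suffices to prove that $\sum_J \Psi_J v_J=0$.

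Fix a basis tensor, with positions $\pi_1,\dots,\pi_n$. Its coefficient in this sum is a sum over the pairs $(J,\sigma)$ with
$$\pi_i=\begin{cases} \ell\sigma(i)+d & \text{for $i \in J$,} \\ \ell\sigma(i)+d-\ell & \text{for $i \in B \setminus J$,} \\ \ell\sigma(i) & \text{for $i \notin B$.} \end{cases}$$
The term of $(J,\sigma)$ is the product of $\mathrm{sgn}(\sigma)$, the value of $\Psi_J$, and a product of $\xi$'s and $\xi'$'s. For the fixed basis tensor, the last two factors depend only on the multiset $\{\pi_i \mid i \in J\}$.

Suppose first that $\pi_i=\pi_j$ for some distinct $i,j \in B$. Since $\sigma$ is injective, exactly one of $i,j$ lies in $J$. Interchanging $i$ and $j$ in both $J$ and $\sigma$ is then a sign-reversing involution on the terms.

Suppose next that the $\pi_i$ for $i \in B$ are distinct. We show that the summand of $\Psi_J$ indexed by any $i \in J$ vanishes. If $\sigma(i)=n-1$, then $\ell(n-1)+d$ is a position in $U$, so $d<q$ and $\Phi(\pi_i)=0$. Otherwise let $j$ satisfy $\sigma(j)=\sigma(i)+1$. If $j \in J$, then $\pi_i-\pi_j+\ell=0$. If $j \notin B$, then $\Phi(\pi_i)=0$. The remaining case $j \in B \setminus J$ would give $\pi_j=\pi_i$, which is excluded.

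The argument used only that $X$ and $Y$ are weighted shifts. Reflecting the interval of positions in its midpoint gives the version with $x$ and $y$ interchanged.
\end{proof}

Let $h>1/2$ be a real number with a unique nearest integer $[h]$. Apply Lemma \ref{cut lemma} with $d=\min([h],\ell)$, $E=\{k \mid t_k \geq h\}$ and $F=\{j \mid t_j<h-\ell\}$. The prefactor is $1$, and we obtain
\begin{equation} \label{K cut}
\sum_{t_k \geq h} w_k^\epsilon \prod_{h-\ell \leq t_r<h} (w_k-w_r) \in (K_W)_t, \qquad \epsilon=\begin{cases} 1 & \text{if $[h]<q$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

\subsection{Algebras attached to graphs} \label{graphs} Let $C \subseteq \RR$ be a bounded open interval. Form the graph on $\{1,\dots,n,*\}$ in which $i$ is joined to $j$ when $|t_i-t_j|<\ell$, and $i$ is joined to $*$ when $t_i \in C$. Put $w_*=\theta_*=0$. Let $D(t,C)$ be the module of tuples $\theta \in \CC[w]^n$ such that $w_i-w_j$ divides $\theta_i-\theta_j$ for every edge $ij$. This is the module of logarithmic derivations of the corresponding graphic arrangement. Put
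$$\jj(t,C)=\Bigl\{ \sum_i \theta_i \ \Big| \ \theta \in D(t,C) \Bigr\} \quad \text{and} \quad A(t,C)=\CC[w]/\jj(t,C).$$
The ideal $\jj(t,C)$ contains all the $p_j$, so it has finite codimension.

We use the following standard fact (\cite{Sta} and \cite{OrTe}, Theorem 4.58). Suppose the vertices can be ordered so that the earlier neighbors of each vertex form a clique. Then $D(t,C)$ is free, with a homogeneous basis whose degrees are the numbers of earlier neighbors of the vertices other than the first. In this case $\jj(t,C)$ is generated by $n$ forms of these degrees, and $\dim A(t,C)$ is their product. (If a degree is zero, the graph is disconnected. The indicator vector of a component not containing $*$ then shows that $A(t,C)=0$.)

Such an order always exists. If $C$ has length at least $\ell$, translate $t$ and $C$ so that $C \supseteq (-\ell/2,\ell/2)$. List $*$ first, and then the indices by increasing $|t_i|$. This gives
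\begin{equation} \label{long}
\dim A(t,C)=\nu! \prod_{i \text{ outer}} \bigl(|N_i|+\mathbf{1}_C(t_i)\bigr).
\end{equation}
If $C$ has length at most $\ell$, list the indices by increasing $t_i$, and $*$ last.

\begin{lemma} \label{graph lemma}
\begin{enumerate}[(a)]
\item If $C$ has length $\lambda \leq \ell$, then
$$\int_{\RR^n} \dim A(t,C) \, dt \geq \frac{\lambda}{\ell}(\ell n)^n.$$
\item If $C' \subseteq C$, then the ideal of $A(t,C)$ generated by $\prod_{t_k \in C \setminus C'} w_k$ is isomorphic to $A(t,C')$ as a $\CC[w]$-module.
\item Suppose $t_r \in C$ and $C' \subseteq (t_r-\ell,t_r+\ell)$, and let $t'$ be $t$ with the $r$th entry removed. Setting $w_r=0$ induces a surjection $A(t,C) \to A(t',C')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $n=0$ the left-hand side is $1$. For $n \geq 1$, the second order above shows that $\dim A(t,C)$ counts the following choices: a marked index $k$ with $t_k \in C$, and, for each index $i$ except the one with $t_i$ least, a parent $r$ with $t_i-\ell<t_r<t_i$. The choices of parents form a rooted tree. There are $n \cdot n^{n-1}$ marked rooted trees, and each is allowed on a set of measure $\lambda\ell^{n-1}$.

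(b) This is a case of Lemma 4.4 of \cite{ACKMR}; we recall the argument. Let $T$ be the matrix expressing a basis of $D(t,C)$ in terms of a basis of $D(t,C')$. By Saito's criterion (\cite{OrTe}, Theorem 4.19), $\det(T)$ is a non-zero multiple of the stated product. The corresponding generators of the two ideals satisfy $f=Tf'$. By Cramer's rule, multiplication by $\det(T)$ is a well-defined map $A(t,C') \to A(t,C)$.

If $A(t,C') \neq 0$, both algebras are Artinian complete intersections. Write $f'=T'w$. Their socles are spanned by $\det(T')$ and $\det(TT')$, respectively (\cite{BrHe}, Section 2.3). So the map is non-zero on the socle, hence injective.

(c) Let $\theta \in D(t,C)$ and set $w_r=0$. Then $\theta_r$ becomes $0$, and $\theta_k$ becomes divisible by $w_k$ for each neighbor $k$ of $r$. So we obtain an element of $D(t',C')$ with the same sum.
\end{proof}

\subsection{The leading coefficients of $K_W$} From now on $C_0=(1/2-\ell,\ell-1/2)$.

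\begin{theorem} \label{K theorem}
If $W=G(\ell,1,n)$, then $(K_W)_t=\jj(t,C_0)$ for almost all $t$.
\end{theorem}
\begin{proof}
Consider the ideal of Lemma \ref{CI lemma} with $s_i=\mathbf{1}_{C_0}(t_i)$. It lies in $(K_W)_t$, by \eqref{K cut} with $h=t_i$ and its mirror image. It also lies in $\jj(t,C_0)$, because the summands of $f_i$, extended by zero outside $E_i$, form an element of $D(t,C_0)$. By \eqref{long} it has the same codimension as $\jj(t,C_0)$, so the two are equal. Hence $\jj(t,C_0) \subseteq (K_W)_t$.

By \eqref{long} and Lemma \ref{integral lemma}, the integral of $\dim A(t,C_0)$ is $(\ell n+\ell-1)^n$. This is $(g+1)^n$, the codimension of $K_W$. Averaging shows that the inclusion is an equality almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{lower}: the lower bound}

\subsection{Outline} By \eqref{sum} and Lemma \ref{K lemma}, for each $\delta$ we have
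\begin{equation} \label{excess}
\dim(R_W)-(g+1)^n=\sum_{t \in \delta+\ZZ^n} \dim\bigl((K_W)_t/(I_W)_t\bigr).
\end{equation}
We first exhibit a relation of the form \eqref{K cut} that fails in $R_W$ in rank $4$. We then show that in rank $n$ the corresponding relation fails independently for the various ways of choosing four such indices.

\subsection{Rank four}

\begin{lemma} \label{rank four}
Let $W=G(\ell,1,4)$ and $a=(\ell-1,\ell-1,-1,-1)$. Then $(I_W)_t$ is killed by the homomorphism $\CC[w] \to \CC[\eta]/(\eta^2)$ given by $w_1,w_2 \mapsto \eta$ and $w_3,w_4 \mapsto -\eta$.
\end{lemma}
\begin{proof}
It suffices to show that each linear form $f \in (I_W)_t$ is a multiple of $p_1$. Choose an element of $I_W$ equal to $f\mu_a$ plus terms of lower weight. The ideal $I_W$ is graded by bidegree in $(x,y)$ and by weight modulo $\ell$. So we may assume that our element has bidegree $(2\ell-1,3)$ and that its weights have all entries congruent to $-1$.

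Every monomial with such a weight is a monomial in the $x_i^\ell,y_i^\ell,w_i$ times one of the monomials
$$\mu^J=\prod_{i \in J} x_i^{\ell-1} \prod_{j \notin J} y_j.$$
Comparing bidegrees shows that our element is a linear combination of
\begin{enumerate}[(i)]
\item $p_1 \mu^J$ with $|J|=2$,
\item $(\sum_k x_k^\ell) \mu^J$ with $|J|=1$, and
\item $(\sum_k y_k^2) \mu^J$ with $|J|=3$, in case $\ell=2$.
\end{enumerate}
Each product in (ii) or (iii) contains a monomial $\mu_{a'}$ that occurs in no other product on the list. Here $a'$ is a permutation of $(2\ell-1,-1,-1,-1)$ in case (ii), and of $(-3,1,1,1)$ in case (iii). In both cases
$$|a'|^2-|a|^2=2\ell^2 \quad \text{and} \quad 2|(a'-a) \cdot \delta|<\sum_i |a_i'-a_i| \leq 4\ell \leq 2\ell^2.$$
Hence $|a'+\delta|>|t|$, and these products do not occur. Only (i) remains, so $f \in \CC p_1$.
\end{proof}

\subsection{Seeds} Now let $W=G(\ell,m,n)$, fix $t$, and put
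$$Z^+=(\ell-1,\ell-1/2), \qquad Z^-=(-5/4,-1), \qquad Z^0=(-1/2,1/2).$$
A \emph{seed} is a set $S$ consisting of two indices $i$ with $t_i \in Z^+$, two with $t_i \in Z^-$, and, if $m>1$, one with $t_i \in Z^0$. Given a seed, write $t'$ for the subvector of $t$ on its complement. Define a surjection
$$\chi_S: \CC[w] \to A(t',C_0)[\eta]/(\eta^2)$$
as follows. For $i \notin S$ it sends $w_i$ to its class. For $i \in S$ it sends $w_i$ to $\eta$, $-\eta$ or $0$, according as $t_i$ lies in $Z^+$, $Z^-$ or $Z^0$.

\begin{lemma} \label{seed lemma}
For almost all $t$, each $\chi_S$ kills $(I_W)_t$.
\end{lemma}
\begin{proof}
If $m>1$, let $i$ be the element of $S$ with $t_i \in Z^0$, so that $a_i=0$. By \ref{invariants}, setting $x_i=y_i=0$ sends $W$-invariants to $G(\ell,1,n-1)$-invariants. So $I_W$ lies in the sum of three ideals in disjoint sets of variables: $(x_i,y_i)$, the ideal $I_{G(\ell,1,4)}$ on the other elements of $S$, and $K_{G(\ell,1,n-|S|)}$ on the complement of $S$. If $m=1$, the same holds without the first ideal. Now apply Lemma \ref{product lemma}, Lemma \ref{rank four} and Theorem \ref{K theorem}.
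\end{proof}

\subsection{Separating the seeds} Take $h=\ell-1$ in \eqref{K cut}. We obtain
$$f=\sum_{t_k>\ell-1} w_k^\epsilon \prod_{-1<t_r<\ell-1} (w_k-w_r) \in (K_W)_t,$$
with $\epsilon=1$ if $m=1$ and $\epsilon=0$ if $m>1$.

Fix a seed $S$, and let $\varphi(Z)$ be the product of the $Z-w_r$ over the $r \notin S$ with $-1<t_r<\ell-1$. If $m>1$, the element of $S$ in $Z^0$ supplies a factor $w_k$ to each summand after applying $\chi_S$. So in both cases
$$\chi_S(f)=\chi_S\Bigl( \sum_{t_k>\ell-1} w_k\varphi(w_k) \Bigr).$$
The terms with $k \notin S$ come from an element of $D(t',C_0)$, so their sum maps to zero. The two remaining terms give
\begin{equation} \label{image}
\chi_S(f)=2\eta \, \varphi(0).
\end{equation}

Let $Z$ be $Z^+ \cup Z^-$ if $m=1$, and $Z^+ \cup Z^- \cup Z^0$ if $m>1$. Let $Q_S$ be the product of the $w_k$ with $k \notin S$ and $t_k \in Z$. Any other seed $S'$ contains such an index $k$, and $\eta \chi_{S'}(w_k)=0$. Hence $\chi_{S'}(fQ_S)=0$ for $S' \neq S$. Lemma \ref{seed lemma} therefore gives
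$$\dim\bigl((K_W)_t/(I_W)_t\bigr) \geq \sum_S \dim \chi_S(fQ_S\CC[w]).$$

To evaluate the summands, put
$$C=(1/2-\ell,-5/4), \qquad Q'=\prod_{k \notin S, \ t_k \in C_0 \setminus C} w_k, \qquad Q''=\prod_{k \notin S, \ t_k \in Z^0} w_k.$$
By \eqref{image}, $\chi_S(fQ_S)$ is $\pm 2\eta Q'$ if $m=1$, and $\pm 2\eta Q'Q''$ if $m>1$. By Lemma \ref{graph lemma}(b), $Q'A(t',C_0) \cong A(t',C)$. Thus
\begin{equation} \label{seed sum}
\dim\bigl((K_W)_t/(I_W)_t\bigr) \geq \begin{cases} \sum_S \dim A(t',C) & \text{if $m=1$,} \\[1mm] \sum_S \dim Q''A(t',C) & \text{if $m>1$.} \end{cases}
\end{equation}
The interval $C$ has length $\lambda=\ell-7/4$, and $\lambda \geq \ell/8$.

\subsection{Proof of Theorem \ref{lower}} Suppose first that $m=1$. There are $n!/(4(n-4)!)$ ways to choose two indices for $Z^+$ and two for $Z^-$. Their coordinates range over a set of measure $1/64$. Averaging \eqref{excess}, and using \eqref{seed sum} and Lemma \ref{graph lemma}(a), we get
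$$\dim(R_W)-(g+1)^n \geq \frac{1}{256} \, \frac{n!}{(n-4)!} \cdot \frac18 \, \bigl(\ell(n-4)\bigr)^{n-4},$$
as required.

Suppose now that $m>1$. For each $r \notin S$ with $t_r \in C$, let $A_r \subseteq A(t',C)$ be the ideal generated by the product of the $w_k$ with $t_k \in C$, $t_k>t_r$ and $k \notin S$. These ideals form a chain, in which $w_rA_r$ is the term preceding $A_r$ whenever there is one.

By Lemma \ref{graph lemma}(b), $A_r \cong A(t',C_r)$ for a subinterval $C_r \subseteq C$ containing $t_r$. Let $t''$ be $t'$ with $t_r$ removed. Since $t_r \in C$, the interval $(-\ell-1/2,1/2)$ is contained in $(t_r-\ell,t_r+\ell)$. By Lemma \ref{graph lemma}(c), $A_r/w_rA_r$ surjects onto $A(t'',(-\ell-1/2,1/2))$. By part (b) once more, the ideal generated by $Q''$ in this last algebra is isomorphic to $A(t'',(-\ell-1/2,-1/2))$.

The rank of an operator on a filtered space is at least the sum of its ranks on the subquotients, and the rank on a space is at least the rank on any quotient. Therefore
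$$\dim Q''A(t',C) \geq \sum_{r \notin S, \ t_r \in C} \dim A\bigl(t'',(-\ell-1/2,-1/2)\bigr).$$
The interval on the right has length $\ell$. We average as before. The two additional indices, one in $Z^0$ and one in $C$, contribute a factor $(n-4)(n-5)\lambda$, and we get
$$\dim(R_W)-(g+1)^n \geq \frac{\lambda}{256} \, \frac{n!}{(n-6)!} \, \bigl(\ell(n-6)\bigr)^{n-6}.$$
Since $\lambda \geq 1/4$, this proves Theorem \ref{lower}.

\section{Proof of Theorem \ref{main}: the dependence on $\ell$}

\subsection{Outline} The function $c$ of \ref{chains} may have as many as $\ell$ integer zeros, and so far we have used only two. By using a number of zeros proportional to $\ell$, we construct a quotient of $R_W$ that is larger by a factor exponential in $\ell$. Until the last subsection we assume $\ell \geq 8$, put $M=\lfloor \ell/4 \rfloor-2$, and take $n>M+1$.

\subsection{Models} Choose $c$ so that its integer zeros are $-\ell$, $-\ell+1$, and the numbers
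\begin{gather*}
b_p=\ell(p-1)+p+2 \quad (0 \leq p \leq M), \\
b'_p=\ell p-p-1 \quad (1 \leq p \leq M), \qquad b'_{n-1}=\ell(n-1)-1.
\end{gather*}
This is possible because these numbers have distinct residues modulo $\ell$.

A \emph{block} is a set $\{p,\dots,p'-1\}$ with $p<p'$ such that $b_p$ and $b'_{p'}$ are defined. Its \emph{interval} is $[b_p,b'_{p'}-1]$. The multiples of $\ell$ in this interval are exactly $\ell p,\dots,\ell(p'-1)$. The interval contains every integer within distance $\ell-M-2=\lceil 3\ell/4 \rceil$ of $[\ell p,\ell(p'-1)]$.

A \emph{model} $U$ is obtained as follows. Partition $\{0,\dots,n-2\}$ into blocks, and take the direct sum of the one-dimensional chain on $[-\ell,-\ell]$ and one chain on the interval of each block. In these chains take $(\xi_\pi,\xi'_\pi)=(1,c(\pi))$ if $c(\pi) \neq 0$, and choose either $(1,0)$ or $(0,1)$ if $c(\pi)=0$. There are finitely many models. In each of them, the basis vectors with position divisible by $\ell$ are $\ee_{\ell p}$ for $-1 \leq p \leq n-2$, each occurring once.

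For a bijection $\sigma:\{1,\dots,n\} \to \{-1,\dots,n-2\}$, let $v_\sigma \in \bigoplus_U U^{\otimes n}$ have component $\ee_{\ell\sigma(1)} \otimes \cdots \otimes \ee_{\ell\sigma(n)}$ in every model. Put $v=\sum_\sigma \mathrm{sgn}(\sigma)v_\sigma$, and let $L$ be the module it generates, as in \ref{chains}.

\begin{lemma} \label{model lemma}
For every $m$ dividing $\ell$ we have $\dim(R_W) \geq \dim(L)$.
\end{lemma}
\begin{proof}
We check that $I_W \subseteq K(v)$. A symmetrized monomial with residue $r \not\equiv 0$ involves every index. Its lift kills $v$, because $X$ and $Y$ kill $\ee_{-\ell}$. It remains to treat the power sums of \ref{invariants}.

If $\alpha \equiv \beta$ and $\alpha \neq \beta$, then $\sum_i X_i^\alpha Y_i^\beta$ sends each component of $v$ to an alternating tensor in the $\ee_{\ell p}$ with a different sum of positions. Such a tensor is zero. Finally, $\sum_i (X_iY_i)^\alpha$ acts on $v$ by the scalar $\sum_p c(\ell p)^\alpha$.
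\end{proof}

\subsection{Runs} Call $(s_1,\dots,s_k) \in \RR^k$ a \emph{run} if
$$-3\ell/4<s_1<-\ell/2, \qquad \ell/2<s_k<3\ell/4, \qquad s_i-s_{i+1}<\ell \quad \text{for $1 \leq i<k$.}$$
The simplex defined by $s_1>-\alpha$, $s_k<\beta$ and $s_i-s_{i+1}<\ell$ has volume $(\ell(k-1)+\alpha+\beta)^k/k!$. By inclusion-exclusion, the set of runs of length $k$ has volume
$$V(k)=\frac{\ell^k}{k!}\Bigl( (k+1/2)^k-2(k+1/4)^k+k^k \Bigr).$$
Put $\overline V(k)=V(k)\ell^{-k}\exp(-k)$, which does not depend on $\ell$. By Stirling's formula,
\begin{equation} \label{run asymptotics}
\overline V(k) \sim \frac{(\exp(1/4)-1)^2}{\sqrt{2\pi k}}.
\end{equation}
So we may fix an absolute constant $k_0$ with $\sum_{k \leq k_0} \overline V(k) \geq 2$. Put $j=\lfloor M/k_0 \rfloor$.

Call a pair $(t,\sigma)$ \emph{admissible} if, when the $t_i$ are listed in order of increasing $\sigma(i)$, the first entry lies in $(-1/2,1/2)$ and the remaining entries split into $j+1$ consecutive runs, the first $j$ of which have length at most $k_0$. The splitting is unique, since the drop from one run to the next exceeds $\ell$. It defines a partition of $\{0,\dots,n-2\}$ into blocks.

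\begin{lemma} \label{admissible lemma}
For each $\delta$, the number of admissible pairs $(t,\sigma)$ with $t \in \delta+\ZZ^n$ is at most $\dim(L)$.
\end{lemma}
\begin{proof}
The operators $\pi_i$ separate the $v_\sigma$, so $L$ contains each $v_\sigma$. It therefore contains the vectors $v_{a,\sigma}=\mu_a(X,Y)v_\sigma$. We show that those indexed by admissible pairs are linearly independent.

Let $(t,\sigma)$ be admissible. Within a block, the numbers $\ell\sigma(i)+t_i$ increase with $\sigma(i)$. So their nearest integers $\ell\sigma(i)+a_i$ increase weakly, and lie in the interval of the block. Move each factor from position $\ell\sigma(i)$ to position $\ell\sigma(i)+a_i$. By monotonicity, no step between consecutive positions of a chain is taken in both directions. Hence there is a model with the given blocks in which the component of $v_{a,\sigma}$ is a non-zero multiple of a basis tensor.

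Suppose this basis tensor also occurs in $v_{a',\sigma'}$. Then $\sigma'$ assigns each index to the same chain as $\sigma$ does, and
$$a'+\delta=(\ell\sigma+t)-\ell\sigma'.$$
By the rearrangement inequality in each block, $|a'+\delta|>|t|$ unless $(a',\sigma')=(a,\sigma)$. In a non-trivial linear relation among the admissible vectors, a term with $|t|$ maximal therefore cannot cancel.
\end{proof}

\subsection{Proof of Theorem \ref{main}} Since
\begin{equation} \label{g asymptotics}
(g+1)^n \sim (\ell n)^n \exp(2/m-1-1/\ell),
\end{equation}
Theorem \ref{upper} bounds the upper limit by $\exp(\beta_\ell+1+1/\ell-2/m)$. This is at most $\exp(0.42 \, \ell+1)$, which is at most $\exp(\ell)$.

For the lower limit, suppose first that $\ell \geq 8$. Averaging Lemma \ref{admissible lemma} over $\delta$ and using Lemma \ref{model lemma} gives
$$\dim(R_W) \geq n! \sum_{1 \leq k_1,\dots,k_j \leq k_0} V(k_1) \cdots V(k_j) \, V(n-1-k_1-\dots-k_j).$$
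By \eqref{run asymptotics}, Stirling's formula and the choice of $k_0$,
$$\liminf_{n \to \infty} \frac{\dim(R_W)}{(\ell n)^n} \geq \frac{(\exp(1/4)-1)^2}{\ell \exp(1)} \, 2^j.$$
Now $j$ grows linearly with $\ell$, and the exponential factor in \eqref{g asymptotics} is at most $\exp(1)$. So there are absolute constants $\gamma_0>0$ and $\ell_0$ such that the lower limit in Theorem \ref{main} is at least $\exp(\gamma_0\ell)$ whenever $\ell \geq \ell_0$.

Only finitely many pairs $(\ell,m)$ have $\ell<\ell_0$. For each of them the lower limit is strictly greater than $1$, by Theorem \ref{lower} and \eqref{g asymptotics}. Decreasing $\gamma_0$ to accommodate these pairs proves Theorem \ref{main}.

\end{document}
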